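# Adaptive minimax posterior contraction for gamma-driven SDEs from continuous or sparse observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the volatility of a gamma-driven stochastic differential equation, observed continuously or at time spacing Δ. For every Hölder exponent $s>0$, the minimax rate in the supremum norm is shown to be
$$(\log n/n)^{s/(2s+1)}+(\Delta/n)^s .$$
The exact posterior for a free-knot piecewise polynomial prior attains this rate without knowledge of $s$. It also satisfies a pointwise oracle inequality, simultaneously at all points, for every measurable volatility bounded away from zero and infinity. The upper bounds persist when the true driver is another strictly increasing subordinator with the same mean and an exponential moment.

## 1. Introduction

Consider
$$dX_t=n^{-1}\sigma(X_{t-})\,dL_t,\qquad X_0=0, \tag{1}$$
where $L$ is a gamma process with $L_t\sim\mathrm{Gamma}(t,1)$. The process is observed until it passes level 1. Other known gamma parameters and terminal levels reduce to this case by rescaling.

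**Previous results.** Belomestny, Gugushvili, Schauer and Spreij [1] assume continuous observation and a volatility with known Hölder exponent $s\le1$. Using inverse gamma priors on about $n^{1/(2s+1)}$ equal bins, they obtain the pointwise contraction rate $n^{-s/(2s+1)}$. They also prove a lower bound of that order for the supremum norm. For discrete observations they propose a sampler but give no rate, and they leave other drivers open. I know of no later improvement for this model; the account in the survey [3] is based on [1].

The main theorem in the arXiv version of [1] is stated with a supremum over the evaluation point. Its proof treats one point at a time, and Section 8 below shows that only the pointwise statement is true.

In Gaussian models, adaptive sup-norm contraction was proved by Hoffmann, Rousseau and Schmidt-Hieber [4]. Ročková and Rousseau [5] proved spatial adaptation in regression for piecewise constant priors with repulsive knots and $s\le 1$. These results do not apply to (1).

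**What is new.**

1. Contraction holds in the supremum norm, for arbitrarily high smoothness, and adapts to unknown and spatially varying smoothness (Theorem 1).
2. The same result holds for the exact posterior from discrete observations, for all spacings $\Delta=o(n)$, and under misspecification of the driver.
3. A matching lower bound holds in every sampling regime (Theorem 2). For continuous data it sharpens the lower bound of [1].
4. The pointwise theorem of [1], without logarithmic factors, extends to all $s>0$, to discrete data and to other drivers (Theorem 3).

The prior is a product partition model in the sense of [6]. Comparing posterior masses through local changes of the parameter is an idea used in [4, 5], and the oracle benchmark follows [7]. The main new tool is a two-sided estimate of the transition density over long time steps (Lemma 2).

## 2. Setting and results

Write $f=-\log\sigma$, and let $f_0$ be its true value. Put $\Lambda=\log n$ and $\psi(w)=e^w-1-w$. The supremum norm and total variation on an interval $J$ are $\|\cdot\|_J$ and $V(\cdot\,;J)$.

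In Theorems 1 and 3, the true driver $L$ may be any strictly increasing subordinator with $EL_1=1$ and $Ee^{cL_1}<\infty$ for some $c>0$. The process $X$ is any weak solution of (1). The posterior is always computed from the gamma model.

### Observations and likelihood

We consider two schemes.

* **(C)** The path is observed up to $T=\inf\{t:X_t\ge1\}$. Set $\Delta=1$, $N=\lceil T\rceil$ and $t_k=\min(k,T)$.
* **(D)** Deterministic times $0=t_0<t_1<\cdots\to\infty$ have gaps at most $\Delta=\Delta_n$. We observe $X_{t_k}$ up to the first index $N$ with $X_{t_N}\ge1$.

Put $x_k=X_{t_k}$ and $\tau_k=t_k-t_{k-1}$. We call $S_k=[x_{k-1},x_k)$ a *step*. An *interpolant* is a strictly increasing càdlàg function $y$ on $[0,t_N]$ with $y_{t_k}=x_k$ for all $k$. Define
$$H_k(f;y)=\int_{t_{k-1}}^{t_k}f(y_{t-})\,dt-n\int_{(t_{k-1},t_k]}e^{f(y_{t-})}\,dy_t,\qquad H=\sum_kH_k .$$

For bounded measurable $f$ and a gamma driver, [2] shows that (1) has a weak solution, unique in law, and gives its density process. Call this law $P_f$. After evaluating a Frullani integral as in [1], the density on $[0,t]$ is
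$$\frac{dP_f}{dP_0}=\exp\Big(\int_0^tf(X_{u-})\,du-n\int_0^t(e^{f(X_{u-})}-1)\,dX_u\Big). \tag{2}$$

Up to terms not involving $f$, the exact log-likelihood is therefore
$$\ell(f)=\log E_Ye^{H(f;Y)}=\sum_k\ell_k(f),\qquad \ell_k(f)=\log E_Ye^{H_k(f;Y)}. \tag{3}$$
In (C), $Y=X$. In (D), we condition (2) on the observations, so $Y$ joins them by independent gamma bridges. On step $k$ it is $x_{k-1}+|S_k|Z_{t-t_{k-1}}$, where $Z$ is a standard gamma process divided by its value at time $\tau_k$. The increments of $Z$ are Dirichlet distributed, with the time increments as parameters.

### The prior

Fix an integer $d\ge1$. Let $\mathcal P$ be the polynomials of degree less than $d$, and let $g$ be a positive continuous probability density on $\mathcal P\cong\mathbb R^d$.

For an integer $G\ge3$, put $\delta=1/(G-\frac12)$. The *cells* $J_i=[(i-1)\delta,i\delta)$, $1\le i\le G$, partition $U=[0,1+\delta/2)$. A *grid interval* is a union of consecutive cells. Set
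$$D=\Delta+\Lambda,\qquad \omega=n\delta/D .$$

Under the prior, each interior grid point is independently a knot with odds $n^{-\kappa}$. The knots divide $U$ into *blocks*. On each block, $f$ is an independent draw from $g$, rescaled affinely from $[0,1)$ to that block. Outside $U$, set $f=0$.

### Main results

Let $W(x,h)=[x-h,x+h]\cap U$ and
$$b(x,h)=\min_{q\in\mathcal P}\|f_0-q\|_{W(x,h)} .$$

**Theorem 1.** There is $\kappa_0$, depending only on $d$ and the law of $L$, with the following property. For every $\kappa\ge\kappa_0$, $g$ and $B>0$, there are constants $M,\omega_0,n_0$ such that the following holds in both schemes.

Suppose $n\ge n_0$, $\omega\ge\omega_0$, and $f_0$ is measurable with $|f_0|\le B$. With probability at least $1-1/n$, the posterior gives mass at least $1-1/n$ to the functions $f$ satisfying both
$$\|f-f_0\|_U\le M\inf_{2\delta\le h\le1}\Big\{\sup_{x\in U}b(x,h)+\sqrt{\frac{\Lambda}{nh}}\Big\} \tag{a}$$
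and
$$|f(x)-f_0(x)|\le M\inf_{2\delta\Lambda\le h\le1}\Big\{b(x,h)+\sqrt{\frac{\Lambda}{nh}}\Big\}\quad\text{for all }x\in U. \tag{b}$$
The same bounds hold for $\sigma-\sigma_0$.

For $s>0$ and $k=\lceil s\rceil-1$, let $\mathcal H^s(B)$ consist of the functions on $[0,\infty)$ whose derivatives of orders $0,\dots,k$ are bounded by $B$ and which satisfy $|f^{(k)}(x)-f^{(k)}(y)|\le B|x-y|^{s-k}$.

**Corollary.** Suppose also that $\omega\le\Lambda$. For every $s\in(0,d]$, uniformly over $f_0\in\mathcal H^s(B)$, the posterior contracts in $\|\cdot\|_{[0,1]}$ at rate
$$(\log n/n)^{s/(2s+1)}+(\omega\Delta/n)^s .$$

*Proof.* Taylor's theorem gives $b(x,h)\le Ch^s$. Take $h=\max\{2\delta,(\Lambda/n)^{1/(2s+1)}\}$ in (a), and use $\delta\le(\omega\Delta+\Lambda^2)/n$. ∎

The prior does not depend on $s$, and $d$ is arbitrary. If $\Delta=o(n)$, we can choose $G$ so that $\omega\in[\omega_0,2\omega_0]$. The rate is then
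$$\varepsilon_n^*=(\log n/n)^{s/(2s+1)}+(\Delta/n)^s .$$
This choice uses an upper bound on $|f_0|$. The choice $\omega\asymp\log\log n$ needs no such bound and changes only the second term, by a factor $(\log\log n)^s$.

Part (b) gives the local version. For example, with continuous data or bounded $\Delta$, the rate at a point of local smoothness $s(x)\le d$ is $(\log n/n)^{s(x)/(2s(x)+1)}$, however irregular $f_0$ is elsewhere.

**Theorem 2.** Let $L$ be the gamma process and $s,B>0$. Consider (C), or (D) with $t_k=k\Delta$ and $\Delta\le n$. There is $c>0$ such that
$$\liminf_{n\to\infty}\ \inf_{\hat f}\ \sup_{f\in\mathcal H^s(B)}P_f\big(\|\hat f-f\|_{[0,1]}\ge c\,\varepsilon_n^*\big)>0 .$$

The number of observations is of order $n/\Delta$. Thus order $(n/\log n)^{1/(2s+1)}$ equally spaced observations are necessary and sufficient to match the rate available from the whole path.

**Theorem 3.** Let $0<s\le d$. Use instead a fixed partition of $[0,1)$ into $G_n\asymp n^{1/(2s+1)}$ equal bins, with independent polynomials drawn from $g$ and $f=0$ elsewhere. Consider (C), or (D) with $\Delta=O(n^{s/(2s+1)})$. For every $M_n\to\infty$,
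$$\sup_{f_0\in\mathcal H^s(B)}\ \sup_{x\in[0,1)}E\,\Pi\big(|f(x)-f_0(x)|>M_nn^{-s/(2s+1)}\mid\text{data}\big)\to0 .$$

The case $d=1$ includes the i.i.d. inverse gamma prior of [1].

## 3. Preliminaries

For $\lambda$ near zero, $\log Ee^{\lambda(L_t-t)}\le Ct\lambda^2$. Apply Chernoff's bound to all pairs of integer times up to $n^2$, and use monotonicity between integers. This gives a constant $a$, depending only on the law of $L$, such that with probability at least $1-1/n$,
$$|L_t-L_{t'}-(t-t')|\le a\big(\sqrt{(t-t')\Lambda}+\Lambda\big)\qquad(0\le t'\le t\le n^2). \tag{4}$$

**Throughout Sections 3–6 we work on the event (4)**, with $n$ and $\omega$ sufficiently large. Constants $C_*,c_*$ depend only on $d$ and $a$. Constants $C,c$ may also depend on $B,\kappa,g$. None depends on $n,\omega,\Delta$ or $f_0$.

By equivalence of norms on $\mathcal P$, there is $C_d\ge1$ such that for intervals $J\subset I$ with $|I|\le2|J|$,
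$$\|p\|_I\le C_d\|p\|_J,\qquad \|p'\|_J\le C_d\|p\|_J/|J|. \tag{5}$$
In particular, $V(p;J)\le C_d\|p\|_J$, and $|p|\ge\|p\|_J/2$ on a subinterval of $J$ of length $c_*|J|$.

For an interpolant $y$, let $\mu_y$ and $\nu_y$ be the images of $dt$ and $dy_t$ under $t\mapsto y_{t-}$. Then
$$H(f;y)=\int f\,d\mu_y-n\int e^f\,d\nu_y .$$
By (3), any bound on $H(f;y)-H(\tilde f;y)$ that holds for all interpolants also holds for $\ell(f)-\ell(\tilde f)$.

**Lemma 1.** We have $t_N\le Cn$. Up to time $t_N$, the jumps of $X$ are at most $C\Lambda/n$, and
$$n|S_k|\le C(\tau_k+\Lambda)\le CD .$$
For every interpolant $y$ and every interval $J\subset[0,x_N)$,
$$\big|\nu_y(J)-|J|\big|\le CD/n,\qquad cn|J|-CD\le\mu_y(J)\le Cn|J|+CD .$$

*Proof.* Equation (1) gives
$$dL_t=ne^{f_0(X_{t-})}\,dX_t. \tag{6}$$
So increments of $L$ and $nX$ agree up to a factor $e^{\pm B}$. By (4),
$$\tfrac12(t-t')-C_*\Lambda\le L_t-L_{t'}\le2(t-t')+C_*\Lambda .$$
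Since $\Delta\le n$, these facts give the first three assertions. Moreover $\mu_y(S_k)=\tau_k$ and $\nu_y(S_k)=|S_k|$. An interval consists of consecutive whole steps and at most two partial steps, which gives the remaining bounds. ∎

In particular $|S_k|\le C\delta/\omega<\delta/2$, so all steps lie in $U$. At least half of every grid interval lies in $[0,x_N)$.

## 4. The likelihood of one step

Define
$$A_k(f)=n\int_{S_k}e^{f(x)}\,dx,\qquad \ell_k^*(f)=\tau_k\log\frac{A_k(f)}{n|S_k|}-A_k(f).$$

**Lemma 2.** Fix $R$. There are $C$ and $v_0>0$, depending also on $R$, such that if $\|f\|_{S_k}\le R$ and $V=V(f;S_k)<\infty$, then
$$|\ell_k(f)-\ell_k^*(f)|\le CV\Lambda+CVD\,\mathbf 1\{V>v_0\}.$$

*Proof.* On $S_k$, the function $f$ is within $V$ of the constant $\bar f=\log(A_k(f)/(n|S_k|))$. Hence every interpolant satisfies
$$|H_k(f;y)-\ell_k^*(f)|\le(\tau_k+e^Rn|S_k|)V\le C(\tau_k+\Lambda)V .$$
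This proves the lemma if $V>v_0$ or $\tau_k\le\Lambda$.

It remains to treat scheme (D) with $\tau=\tau_k>\Lambda\ge2$ and $V\le v_0$. Here $A=A_k(f)\le C\tau$. Put $\phi(z)=f(x_{k-1}+|S_k|z)-\bar f$ on $[0,1)$. Then $\int_0^1e^\phi=1$, $|\phi|\le V$, and
$$H_k(f;Y)-\ell_k^*(f)=\int_0^\tau\phi(Z_{t-})\,dt-A\Big(\int_0^\tau e^{\phi(Z_{t-})}\,dZ_t-1\Big).$$

Let $l=\lfloor\tau\rfloor$. Let $\beta_1,\dots,\beta_l$ be the increments of $Z$ between the times $0,1,\dots,l-1,\tau$, and put $\beta^*=\max_j\beta_j$. Bounding each integrand by its oscillation on these $l$ pieces gives
$$\Big|\int_0^\tau\phi(Z_{t-})\,dt-\sum_{j=1}^{l-1}\phi(Z_j)\Big|\le3V,\qquad
\Big|\int_0^\tau e^{\phi(Z_{t-})}\,dZ_t-1\Big|\le Ve^V\beta^*. \tag{7}$$
In the first bound, the last piece has duration less than 2 and contributes at most $2V$.

The vector $(Z_1,\dots,Z_{l-1})$ has density proportional to $(1-z_{l-1})^{\tau-l}$ on $0<z_1<\dots<z_{l-1}<1$. Insert (7) into (3) and substitute
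$$u_j=\int_0^{z_j}e^{\phi(z)}\,dz .$$
This is a bi-Lipschitz map of the simplex onto itself. Its Jacobian is $\prod_{j<l}e^{\phi(z_j)}$, which absorbs exactly the factor arising from the sum in (7). Each spacing changes by a factor in $[e^{-V},e^V]$. So does the density, since $0\le\tau-l<1$. With $\lambda=AVe^{2V}$, we obtain
$$e^{-4V}Ee^{-\lambda\beta^*}\le e^{\ell_k(f)-\ell_k^*(f)}\le e^{4V}Ee^{\lambda\beta^*}. \tag{8}$$

Each $\beta_j$ is $\mathrm{Beta}(\gamma,\tau-\gamma)$ for some $\gamma<2$. Therefore $E\beta_j^i\le(i+1)!/\tau^i$, and
$$Ee^{\tau\beta_j/2}\le\sum_{i\ge0}(i+1)2^{-i}=4 .$$
It follows that $Ee^{\tau\beta^*/2}\le4\tau$.

Choose $v_0\le1$ so that $\lambda\le\tau/2$. Jensen's inequality gives $Ee^{\lambda\beta^*}\le(4\tau)^{2\lambda/\tau}$ and $Ee^{-\lambda\beta^*}\ge(4\tau)^{-2\lambda/\tau}$. Since $\lambda/\tau\le CV$ and $\tau\le n$, the lemma follows from (8). ∎

## 5. Local changes of the parameter

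A *configuration* is a partition of $U$ into blocks together with a polynomial on each block.

**Lemma 3.** There is a constant $R_0$ with the following property. Suppose $f$ carries a polynomial $p$ with $\|p\|_I>R_0$ on a block $I$. Then replacing $p$ by zero increases $\ell$ by at least $n|I|$.

*Proof.* Put $I^\circ=I\cap[0,x_N)$, $m=n|I|$ and $r=\|p\|_{I^\circ}$. By (5), $r\ge R_0/C_d$. It suffices to show that every interpolant satisfies
$$F:=\int_{I^\circ}p\,d\mu_y-n\int_{I^\circ}(e^p-1)\,d\nu_y\le-m .$$

Let $0<\eta<1/2$. If $\sup_{I^\circ}p\le\eta r$, then $p\le-r/2$ on a subinterval of $I^\circ$ of length $c|I|$. Lemma 1 gives $F\le m(-cr+C\eta r+C)$. Fix $\eta$ so that $C\eta\le c/2$.

Otherwise, (5) shows that $p\ge\eta r/2$ on a subinterval of $I^\circ$ of length $c\eta|I|$. For large $\omega$, Lemma 1 gives $F\le m(Cr+C-c\eta e^{\eta r/2})$.

Both bounds are at most $-m$ when $r$ is large. ∎

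Fix $R=C_dR_0+2B$ and $K=3d+7$. A *move* $f\to\tilde f$ replaces $j\in\{1,2\}$ adjacent blocks by $j'\in\{1,2,3\}$ blocks with the same union. Each new block must carry a polynomial bounded by $R$ on that block. Call $f$ *stable* if every move satisfies
$$\ell(\tilde f)-\ell(f)\le\big(\kappa(j'-j)+K\big)\Lambda. \tag{9}$$

**Lemma 4.** Stable configurations have posterior mass at least $1-1/n$. Every stable $f$ satisfies $\|f\|_U\le R_0$.

*Proof.* Fix a grid interval $I$ and partitions $\mathcal Q,\mathcal Q'$ of $I$ into $j\le2$ and $j'\le3$ blocks. There are at most $(G+1)^5\le n^5$ such choices. Condition on $I$ being a union of blocks and on the configuration outside $I$.

Let $\ell^{\max}$ be the maximum of $\ell$ over polynomials bounded by $R$ on the blocks of $\mathcal Q'$. Perturbing each maximising polynomial by at most $1/n$ in supremum norm changes $\ell$ by at most $C$, by Lemma 1. These perturbations have mass at least $cn^{-3d}$ under the product of the densities $g$.

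The prior weights of $\mathcal Q$ and $\mathcal Q'$ are proportional to $n^{-\kappa j}$ and $n^{-\kappa j'}$. So the conditional posterior probability that $I$ is partitioned by $\mathcal Q$, and that some move to $\mathcal Q'$ violates (9), is at most
$$\frac{n^{-\kappa j}\,e^{\ell^{\max}}\,n^{-\kappa(j'-j)-K}}{c\,n^{-\kappa j'}\,n^{-3d}\,e^{\ell^{\max}}}=Cn^{-7}.$$
A union bound proves the first assertion. The second follows from Lemma 3, because $n|I|\ge\omega\Lambda>K\Lambda$. ∎

For a grid interval $J$, let $J^+$ be its union with the adjacent cells of $U$.

**Lemma 5.** Let $f$ be a configuration with $\|f\|_U\le R$, and let $J$ be a grid interval inside one block. Let $q\in\mathcal P$ satisfy $\|f_0-q\|_{J^+}\le b\le B$. Write $f^J$ for $f$ with its values on $J$ replaced by $q$. Put
$$m=n|J|,\quad r=\|f-q\|_J,\quad r_+=\|f-q\|_{J^+},\quad v=V(q;J^+),\quad\theta=\inf_{J^+}e^q,$$
$$Q=v\Lambda+r_+\sqrt{D\Lambda}+Dr_+^2+Db^2 .$$
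Then $\ell(f)-\ell(f^J)=-\Gamma+\Gamma'$, where
$$c_*e^{-r}\theta mr^2\le\Gamma\le Cmr^2,\qquad
|\Gamma'|\le C_*r\sqrt{e^{v+b}\theta m\Lambda}+C(mbr+Q).$$

*Proof.* We have $\|q\|_{J^+}\le2B$, so $v\le C$. For steps inside $J^+$, put $\xi_k=\tau_k-A_k(q)$.

*Partial sums.* Take consecutive steps inside $J^+$, with total length $z$, total duration $\tau$, and corresponding increment $\lambda$ of $L$. By (4) and (6),
$$|\tau-\lambda|\le C_*(\sqrt{\lambda\Lambda}+\Lambda),\qquad \lambda\le e^{v+b}\theta nz,\qquad
\Big|\lambda-n\int e^{q(X_{t-})}\,dX_t\Big|\le Cnzb .$$
The difference between $\int e^{q(X_{t-})}dX_t$ and $\int e^{q(x)}dx$ over these steps is
$$\sum_t\int_{X_{t-}}^{X_t}\big(e^{q(X_{t-})}-e^{q(x)}\big)\,dx .$$
Its absolute value is at most the largest jump times $V(e^q;J^+)$, hence at most $C\Lambda/n$. Therefore
$$\Big|\sum\xi_k\Big|\le C_*\sqrt{e^{v+b}\theta nz\Lambda}+C(nzb+\Lambda). \tag{10}$$

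We also use the following identity. For bounded $\phi$ and $w=\log(A_k(\phi)/A_k(q))$,
$$\ell_k^*(\phi)-\ell_k^*(q)=\xi_kw-A_k(q)\psi(w),\qquad |w|\le\|\phi-q\|_{S_k}. \tag{11}$$

*Steps inside $J$.* By (5), both $f$ and $q$ have variation at most $C/\omega\le v_0/2$ on each such step. By Lemma 2, replacing $\ell_k$ by $\ell_k^*$ on all these steps costs at most $C(v+r)\Lambda\le CQ$.

Apply (11) with $\phi=f$. By the mean value theorem, $w_k=(f-q)(z_k)$ for some $z_k$ in the closure of $S_k$. The sequence $(w_k)$ is thus bounded by $r$ and has total variation at most $C_dr$. Summation by parts and (10) give
$$\Big|\sum\xi_kw_k\Big|\le C_*r\sqrt{e^{v+b}\theta m\Lambda}+C(mbr+r\Lambda),$$
and $r\Lambda\le Q$.

Set $\Gamma=\sum A_k(q)\psi(w_k)$, summed over these steps. Then $\Gamma\le Cmr^2$. By (5), $|f-q|\ge c_*r$ on a subinterval of $J\cap[0,x_N)$ of length $c_*|J|$. For large $\omega$, the steps contained in that subinterval cover at least half of it. The lower bound on $\Gamma$ follows from $A_k(q)\ge\theta n|S_k|$ and $\psi(w)\ge e^{-|w|}w^2/2$.

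*Steps crossing an endpoint of $J$.* There are at most two, and they lie in $J^+$. For $\phi\in\{f,f^J\}$, (5) gives
$$V(\phi;S_k)\le\min(v,v_0/2)+Cr_+ .$$
If this variation exceeds $v_0$, then $r_+\ge c$, and the variation is at most $Cr_+^2$. Lemma 2 therefore gives
$$|\ell_k(\phi)-\ell_k^*(\phi)|\le C\big((v+r_+)\Lambda+Dr_+^2\big)\le CQ .$$
By (10), $|\xi_k|\le C(\sqrt{D\Lambda}+Db)$. So (11) gives $|\ell_k^*(\phi)-\ell_k^*(q)|\le CQ$.

All other steps contribute equally to $\ell(f)$ and $\ell(f^J)$. ∎

## 6. Proof of Theorem 1

By Lemma 4, it suffices to prove (a) and (b) for every stable $f$. The bounds for $\sigma$ then follow because $f$ and $f_0$ are bounded.

**Step 1: splitting a block.** In the setting of Lemma 5, $f\to f^J$ is a move. So (9) gives $\Gamma\le\Gamma'+(2\kappa+K)\Lambda$, and hence
$$mr^2\le C\big(\Lambda+r\sqrt{m\Lambda}+mbr+Dr_+^2+Db^2\big).$$
Since $D\le m$, we obtain
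$$r\le C\big(\sqrt{\Lambda/m}+b+r_+\sqrt{D/m}\big). \tag{12}$$

**Step 2: a preliminary bound.** Define
$$\rho=\sqrt{\frac{\Lambda}{n\delta}},\qquad e_i=\|f-f_0\|_{J_i},\qquad b_i=\min_{q\in\mathcal P}\|f_0-q\|_{J_i^+}\le B .$$
Note that $\rho\le\omega^{-1/2}$ and $D\rho^2=\Lambda/\omega$. Apply (12) to a single cell, for which $D/m=1/\omega$. For large $\omega$,
$$e_j\le C(\rho+b_j)+\tfrac14\max_{|l-j|\le1}e_l .$$
Multiply by $2^{-|i-j|}$ and maximise over $j$. The last term is then at most half of the left side. Thus
$$e_i\le C\big(\rho+\max_j2^{-|i-j|}b_j\big). \tag{13}$$

Fix $x\in U$ and a bandwidth $h_0$ allowed in (a) or (b). Let $\varepsilon$ be the corresponding expression in braces at $h_0$. We claim that
$$\|f-f_0\|_{W(x,h_0/2)}\le C(\rho+\varepsilon). \tag{14}$$

In case (a), every $b_j$ is at most $\varepsilon$, so (13) applies directly.

In case (b), let $J_i$ meet $W(x,h_0/2)$. If $J_j^+\subset W(x,h_0)$, then $b_j\le\varepsilon$. Otherwise $|i-j|\ge h_0/(2\delta)-2\ge\Lambda-2$, and for large $n$,
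$$2^{-|i-j|}b_j\le4Bn^{-\log2}\le n^{-1/2}\le\varepsilon .$$
Again (14) follows from (13).

**Step 3: estimates near $x$.** Put $h=\Lambda/(n\varepsilon^2)$, so that $h\le h_0$. We will choose constants $0<\eta_2<\eta_1<1/8$, first $\eta_1$ and then $\eta_2$. The constants $C$ below do not depend on them.

If $\delta>\eta_2h$, then $\rho\le\varepsilon/\sqrt{\eta_2}$, and (14) already gives the required bound at $x$. We may therefore assume $\delta\le\eta_2h$, which implies $\varepsilon\le\rho$.

Let $q$ be a best approximation to $f_0$ on $W(x,h)$. Its error $b$ is at most $\min(\varepsilon,B)$. Call a grid interval *near* if it lies in $W(x,3\eta_1h)$. For a near interval $J$ we have $J^+\subset W(x,h/2)$. By (14), and by (5) applied on $W(x,h)$, the quantities of Lemma 5 satisfy
$$r_+\le C\rho,\qquad v\le C\eta_1,\qquad mb^2\le6\eta_1\Lambda,\qquad Q\le C(\eta_1+\omega^{-1/2})\Lambda. \tag{15}$$

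Suppose that $J$ is near and lies inside one block. Then (12) becomes
$$\|f-q\|_J\le C\sqrt{\Lambda/(n|J|)}. \tag{16}$$
For small $\eta_1$ and large $\omega$, we also have $r,v,b\le1$. Completing the square in Lemma 5 gives
$$\begin{aligned}
\ell(f)-\ell(f^J)&\le-c_*\theta mr^2+C_*r\sqrt{\theta m\Lambda}+C(mbr+Q)\\
&\le C_*\Lambda+C(mb^2+Q)\ \le\ K_*\Lambda .
\end{aligned} \tag{17}$$
Here $K_*=C_*+1$ depends only on $d$ and $a$; the last inequality holds for small $\eta_1$ and large $\omega$. The derivation of (17) uses only Lemma 5 and (15), not stability.

Define
$$\kappa_0=K+2K_*+1 .$$

**Step 4: the block containing $x$ is long.** Let $I$ be this block, and suppose that $|I|<\eta_2h$. Then $I$ is near and has an adjacent block $I'$. We construct a move merging the two blocks for which
$$\ell(\tilde f)-\ell(f)\ge-2K_*\Lambda. \tag{18}$$

*Case 1: $|I'|\le\eta_1h$.* Both blocks are near. Replace $f$ by $q$ first on $I$ and then on $I'$. The first replacement preserves (15), so (17) applies twice and gives (18).

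*Case 2: $|I'|>\eta_1h$.* Let $p$ be the polynomial on $I'$, and obtain $\tilde f$ by extending $p$ over $I$. By (5), $\|p\|_{I\cup I'}\le C_dR_0\le R$, so this is a move.

Choose a grid interval $J\subset I'$ adjacent to $I$ with $\eta_1h\le|J|\le2\eta_1h$. It is near. By (16) and (5),
$$\tilde r:=\|p-q\|_I\le C\varepsilon/\sqrt{\eta_1}\le C\rho,\qquad n|I|\,\tilde r^2\le C(\eta_2/\eta_1)\Lambda .$$
Thus (15) also holds for $\tilde f$ on $I$, with larger constants $C$. Since $\tilde f^{\,I}=f^I$, Lemma 5 gives
$$|\ell(\tilde f)-\ell(f^I)|\le C\big(\sqrt{\eta_2/\eta_1}+\eta_1+\omega^{-1/2}\big)\Lambda .$$
Choose $\eta_1$, then $\eta_2$, then $\omega_0$, so that this is at most $\Lambda$. Together with (17) for $I$, this proves (18).

For a merging move, stability requires $\ell(\tilde f)-\ell(f)\le(K-\kappa)\Lambda$. This contradicts (18) when $\kappa\ge\kappa_0$. Hence $|I|\ge\eta_2h$.

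**Step 5: conclusion.** Choose a grid interval $J\subset I$ containing $x$ with $\eta_2h\le|J|\le2\eta_2h$. It is near, so (16) gives
$$|f(x)-f_0(x)|\le\|f-q\|_J+b\le C\varepsilon/\sqrt{\eta_2}.$$
The constant does not depend on $x$ or $h_0$. This proves (a) and (b). ∎

## 7. Proof of Theorem 2

It suffices to prove the bound with the larger of the two terms of $\varepsilon_n^*$. Fix a smooth function $\varphi$ supported in $(0,1)$, with $\int\varphi=0$ and $\|\varphi\|_\infty=1$. Let $c_1>0$ be small.

**The first term.** Take $h\asymp(\Lambda/n)^{1/(2s+1)}$ with $1/h$ an integer, and put $\varepsilon=c_1h^s$. The functions
$$f_j(x)=\varepsilon\varphi(x/h-j+1),\qquad 1\le j\le1/h,$$
together with the zero function, lie in $\mathcal H^s(B)$ and are $\varepsilon$-separated.

By (2) and (6), the Kullback–Leibler divergence on $[0,t]$ is
$$\mathrm{KL}(P_{f_j},P_0)=E_{f_j}\int_0^t\psi(-f_j(X_{u-}))\,du .$$
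The integrand is at most $\varepsilon^2$ and vanishes when $X_{u-}$ is outside an interval of length $h$. Also $\sigma\ge1/3$. By the strong Markov property of $L$, the expected time spent in that interval is at most
$$\int_0^\infty P(L_u\le3nh)\,du\le1+3nh ,$$
since $L_1,L_2,\dots$ are the points of a unit-rate Poisson process.

Letting $t\to\infty$, the divergence between the laws of the entire path is at most $Cc_1^2\Lambda$. For small $c_1$, this is below $\frac1{10}\log(1/h)$.

We now use [8, Theorem 2.5]. It states that if $m+1\ge3$ hypotheses are $\varepsilon$-separated, and the mean divergence of $m$ of them from the remaining one is at most $\frac1{10}\log m$, then every estimator has error at least $\varepsilon/2$ under some hypothesis, with probability bounded below by a positive constant. This proves the bound with the first term in both schemes.

**The second term.** Suppose the second term is the larger one. Then we are in scheme (D), with $\Delta\ge n^{2s/(2s+1)}$. Put
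$$h=\frac{\Delta}{2n},\qquad\varepsilon=c_1h^s,\qquad f_1(x)=\log\big(1+\varepsilon\varphi(x/h)\big).$$
For small $c_1$, we have $f_1\in\mathcal H^s(B)$ and $\|f_1\|_{[0,1]}\ge\varepsilon/2$.

Under $P_0$, the event $\{h\le x_1\le4h\}$ has probability tending to one. On this event, $f_1$ vanishes on every step except the first. Since $\int\varphi=0$, we also have $\ell_1^*(f_1)=\ell_1(0)$. The log-likelihood ratio of $f_1$ to $0$ is therefore $\ell_1(f_1)-\ell_1^*(f_1)$.

Repeat the derivation of (8), now with $\tau=\Delta$ and $A=nx_1\le2\tau$. The function $\phi$ has Lipschitz constant at most $C\varepsilon$. So $V\le C\varepsilon$, and the second bound in (7) can be replaced by $C\varepsilon\sum_j\beta_j^2$. The same substitution and Jensen's inequality give
$$\ell_1(f_1)-\ell_1^*(f_1)\ge-C\varepsilon-C\varepsilon A\sum_jE\beta_j^2\ge-C\varepsilon ,$$
because $E\beta_j^2\le6/\tau^2$.

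Thus the two error probabilities of any test between $0$ and $f_1$ sum to at least $e^{-Cc_1}(1-o(1))$. An estimator with error below $\varepsilon/4$ would identify the correct hypothesis, so the bound follows. ∎

## 8. Fixed bins

### Proof of Theorem 3

Work on the event (4). Lemma 1 applies, since its proof uses only $\Delta\le n$.

By (3), the posterior is a mixture, over interpolants $y$, of the measures $\Pi_y(df)\propto e^{H(f;y)}\Pi(df)$. It suffices to bound $\Pi_y$ uniformly in $y$. Under each $\Pi_y$, the bins are independent.

Let $J$ be the bin containing $x$, and put $m=n|J|$. Then $m^{-1/2}\asymp n^{-s/(2s+1)}$ and $D=O(\sqrt m)$. Choose $q\in\mathcal P$ with $\|f_0-q\|_J\le Cm^{-1/2}$. After rescaling $J$ to $[0,1)$, the density of $u=f|_J-q$ under $\Pi_y$ is proportional to $g(q+u)e^{F(u)}$, where
$$F(u)=\int_Ju\,d\zeta_y-n\int_J\psi(u)e^q\,d\nu_y,\qquad\zeta_y=\mu_y-ne^q\nu_y .$$

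Let $T_J$ be the first passage time of the left endpoint of $J$. Lemma 1 gives $\mu_X(J)\le C'm$. Put
$$\Xi=m^{-1/2}\sup_{t\le C'm}|L_{T_J+t}-L_{T_J}-t| .$$
The strong Markov property and Doob's inequality give $E\,\Xi^2\le C$.

For an interval $J'\subset J$, the set $\{t:X_{t-}\in J'\}$ is an interval inside $[T_J,T_J+C'm]$. By (6), allowing for a jump at $T_J$,
$$\Big|\mu_X(J')-n\int_{J'}e^{f_0}\,d\nu_X\Big|\le2\,\Xi\sqrt m+a\Lambda .$$
Replacing $f_0$ by $q$ costs $C\sqrt m$. Replacing $X$ by $y$ costs $CD$, because the distribution functions of $\mu$ and $n\nu$ change by at most $CD$, and $V(e^q;J)\le C$. Hence $|\zeta_y(J')|\le C(1+\Xi)\sqrt m$. Integration by parts gives
$$\Big|\int_Ju\,d\zeta_y\Big|\le C(1+\Xi)\sqrt m\,\|u\|_J .$$

By (5) and Lemma 1, the term $n\int_J\psi(u)e^q\,d\nu_y$ is at least $cm\min(\|u\|_J^2,\|u\|_J)$. It is at most $Cm\|u\|_J^2$ when $\|u\|_J\le1$.

Fix $z$ and suppose $\Xi\le z$. Integrating over $\|u\|_J\le m^{-1/2}$ shows that the normalising constant is at least $c_zm^{-d/2}$. Let $M_n'\to\infty$. For large $n$ and $\|u\|_J>M_n'm^{-1/2}$,
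$$F(u)\le-cm\min(\|u\|_J^2,\|u\|_J).$$
Since $g$ is locally bounded and integrates to one,
$$\Pi_y\big(\|u\|_J>M_n'm^{-1/2}\big)\le C_z\Big(\int_{\|w\|>M_n'}e^{-c\|w\|^2}dw+m^{d/2}e^{-cm}\Big)\to0 .$$
This is uniform in $y$, $x$ and $f_0$. Finally, $|f(x)-f_0(x)|\le\|u\|_J+Cm^{-1/2}$ and $P(\Xi>z)\le C/z^2$. Let $z\to\infty$. ∎

### Why the supremum over $x$ must stay outside the expectation

The arXiv version of [1] asserts that
$$\sup_x\Pi\big(|\sigma(x)-\sigma_0(x)|>M_nn^{-s/(2s+1)}\mid\text{data}\big)\to0$$
in probability, for every $M_n\to\infty$. This fails for $M_n=o(\sqrt{\log n})$, even when $\sigma_0\equiv1$.

To see this, take scheme (C), the gamma driver and fixed inverse gamma hyperparameters. Put $m=n/G_n$. The numbers of positive integer times spent in the bins are independent $\mathrm{Poisson}(m)$ variables, and they differ from the occupation times by at most 1. By Stirling's formula, each exceeds $m+c\sqrt{m\Lambda}$ with probability at least $n^{-c^2}$ for large $n$.

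Take $c^2<1/(2s+1)$. With probability tending to one, some bin $J$ then satisfies
$$m+c\sqrt{m\Lambda}-1\le\mu_X(J)\le Cm,\qquad n\nu_X(J)=m+O(\Lambda).$$
On this bin, the posterior of $1/\sigma$ is a gamma law with shape $\mu_X(J)+O(1)$ and rate $n\nu_X(J)+O(1)$. Its mean is at least $1+\frac c2\sqrt{\Lambda/m}$, and its standard deviation is $O(m^{-1/2})$. The displayed supremum therefore tends to one in probability. The optimal uniform rate is the one given by Theorems 1 and 2.
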